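# Sublinear Fully Dynamic Hausdorff Distance and Discrete 1-Center in Any Fixed Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A randomized data structure is described that maintains the exact Hausdorff distance between two point sets in $\mathbb R^d$, or the discrete 1-center of one set, under insertions and deletions of points. For $n$ points, the expected amortized update time is $\tilde O(n^{1-1/(2d)})$ in every fixed dimension $d\ge3$ and $\tilde O(\sqrt n)$ in the plane, where $\tilde O$ hides polylogarithmic factors. This answers a question of Chan, who asked whether sublinear update time is possible for $d\ge 3$, and improves his planar bound of about $n^{5/6}$.

## 1 Introduction

The Hausdorff distance and the discrete 1-center are two basic measures of point sets. The *directed Hausdorff distance* from $Q$ to $P$ is $\max_{q\in Q}\min_{p\in P}|q-p|$, and the *Hausdorff distance* is the larger of the two directed distances. A *discrete 1-center* of $P$ is a point $q\in P$ that minimizes $\max_{p\in P}|q-p|$. Both are easy to compute once we know which cell of the nearest-site or farthest-site Voronoi diagram contains each point. They are hard to maintain because a single update can move every point to another cell.

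**Dynamic Hausdorff distance.** Chan [6] obtained sublinear update time for both problems in the *semi-online* setting, where the deletion time of a point is announced when it is inserted. He later gave the first fully dynamic solution in the plane [7]. It relies on shallow cuttings, which are too large in higher dimensions, and he left open whether either problem admits sublinear fully dynamic updates for $d\ge3$ [7, end of Section 3]. We know of no later improvement.

**Our result.** We answer this question affirmatively for both problems and all fixed $d$, and we also improve the planar case (Theorem 9). Our bounds are smaller than even the earlier semi-online ones. The table ignores factors of $n^\varepsilon$.

| | Semi-online [6, 7] | Fully dynamic [7] | Fully dynamic, this paper |
|---|---|---|---|
| $d=2$ | $n^{3/4}$ | $n^{5/6}$ | $n^{1/2}$ |
| $d=3$ | $n^{11/12}$ | open | $n^{5/6}$ |
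| any $d\ge3$ | $n^{1-\frac{1}{(d+1)(\lceil d/2\rceil+1)}}$ | open | $n^{1-\frac1{2d}}$ |

Our answers are always exact, and only the running time is random. The price is space: we use $\tilde O(n^{2-1/d})$, while the planar structure of [7] is near-linear.

We also show that any update exponent below $1-1/(\lfloor d/2\rfloor+1)$ would beat brute force for a well-studied online tensor problem (Theorem 10). In the plane this exponent equals ours.

### 1.1 Brief description of our approach

Call the points of $P$ *sites* and the points of $Q$ *clients*. We would like every client to know its nearest site, but cannot afford to keep this information up to date.

**Small and big cells.** Our starting point is the way Arseneva, Iacono, Koumoutsos, Langerman and Zolotov [3] maintain a planar Voronoi diagram under insertions. They divide its cells into small and big ones. A small cell is cheap to process by brute force. Big cells are so few that all of them can be visited in every update, using range searching in place of enumeration.

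We make the same division, measuring a cell by its number of clients. We set aside $O(g)$ big sites, and every client explicitly stores its distance to the nearest remaining site. These distances change $\tilde O(n/g)$ times per update on average. The big sites are accounted for afresh after each update.

A fixed size threshold does not work here. If all clients lie close together, setting aside their nearest site sends all of them to the next one, and soon every site is big. We use a random threshold instead: *when the $j$-th client joins a cell and $j>n/g$, the site becomes big with probability $1/j$.* In expectation such a step releases exactly as many clients as it places. This identity bounds both the number of big sites and the total work, and it uses no geometry.

For $d\ge3$, nearest-neighbor queries among all sites are too slow, so we apply the rule to small groups of sites arranged in a tree. Each big site then costs one ball query of time $\tilde O(n^{1-1/d})$. In the plane we reduce the average cost of a big site to $\tilde O(1)$. To do so, we cut the plane into regions in which either at most one big site matters, or exactly two matter and no other site does.

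**Note on previous work.** Chan [7] also sets aside a few sites and treats them by range searching; he selects them using a shallow cutting. Our rule amounts to giving each site a capacity $(n/g)/\xi$ with $\xi$ uniform in $(0,1]$, which is the distribution used in priority sampling [11]. The tree of groups is modeled on sparsification [12]. We also use the logarithmic method [4] and the usual random-order search for a maximum (see, e.g., [5]). The reduction in Theorem 10 follows the blocking pattern of [10, 14].

**Organization.** Section 2 collects definitions and tools, and Section 3 describes the structure. Sections 4 and 5 show how sites are updated and analyze the random rule. Section 6 extracts the answer. Section 7 adds insertions of clients and proves the main theorem. Section 8 contains the reduction.

## 2 Preliminaries and definitions

We work in the real RAM with square roots and biased coins, and $d\ge2$ is a constant. Expectations are over the coins, for an update sequence fixed in advance. The reported distances do not depend on the coins, so the bounds also hold when updates are chosen in response to these distances.

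We treat both problems at once. Fix a sign $s$, equal to $+1$ in the *near problem* and $-1$ in the *far problem*, and put
$$\delta(q,p)=s\,|q-p|,\qquad \delta(q,S)=\min_{p\in S}\delta(q,p),\qquad H(Q,P)=\max_{q\in Q}\delta(q,P),$$
with $\delta(q,\emptyset)=+\infty$. A site that attains $\delta(q,S)$ is a *best* site of $S$ for $q$. In the near problem, $H(Q,P)$ is the directed Hausdorff distance. In the far problem, $-H(P,P)$ is the discrete 1-center radius. We assume that $P$ and $Q$ are nonempty whenever $H$ is reported.

**Definition 1.** A site $p$ *covers* a point $z$ at level $r$ if $\delta(z,p)\le r$. A client is *uncovered* if no site of $P$ covers it.

Until Section 7, $n\ge2$ is a fixed upper bound on the number of sites and clients. We set
$$g=\begin{cases}\lceil\sqrt n\,\rceil,& d=2,\\ \lceil n^{1/(2d)}\rceil,& d\ge3,\end{cases}\qquad T=\lceil n/g\rceil .$$
Our goal is update time $\tilde O(T)$. Note that $n\le gT\le2n$.

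### 2.1 Known data structures

**Fact A** ([7]). A set of $m$ points in the plane can be preprocessed in $\tilde O(m)$ time to support insertions and deletions in $\tilde O(1)$ amortized time, and nearest- and farthest-neighbor queries in $\tilde O(1)$ time.

**Fact B** ([9, 17]). For any fixed $\varepsilon>0$, a set of $m$ points in $\mathbb R^d$ can be preprocessed in $O(m^{\lceil d/2\rceil+\varepsilon})$ expected time and space to support nearest- and farthest-neighbor queries in $\tilde O(1)$ time.

**Fact C** ([1, 16]). In $O(m^{3/2})$ expected time and $O(m)$ space, $m$ points in $\mathbb R^d$ can be ordered and preprocessed as follows. The points in an open or closed query ball can be reported in $\tilde O(m^{1-1/d})$ time as a union of $\tilde O(m^{1-1/d})$ intervals of the order. (The order is that of the leaves of the partition tree in [16].)

**Fact D** ([8, 15]). For $m$ points in the plane, one can compute in $\tilde O(m^2)$ time a family of subsets of total size $\tilde O(m^2)$. The points in any query halfplane form a union of $\tilde O(1)$ of these subsets, which can be found in $\tilde O(1)$ time.

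**Fact E** ([18]). For $m$ points with a constant number of keys each, a range tree represents the points in a query box as a disjoint union of $\tilde O(1)$ canonical subsets. The canonical subsets have total size $\tilde O(m)$. If each carries the structure of Fact A, the tree can be built in $\tilde O(m)$ time and updated in $\tilde O(1)$ amortized time.

It follows that any dynamic set of at most $5g^2$ sites has a *search structure* that is built in $\tilde O(n)$ time, is updated in $\tilde O(T)$ amortized time, and finds a best site in $\tilde O(1)$ time. For $d=2$ this is Fact A. For $d\ge3$ we rebuild the structure of Fact B, with $\varepsilon=1/4$, after every update. This takes expected time $O(g^{d+3/2})=O(g^{2d-1})=O(T)$.

## 3 Description of the data structure

Until Section 7, the set $Q$ is given at construction time and clients can only be deleted. A client that has not been deleted is *live*.

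**Definition 2.** A *filter* for a dynamic set of at most $5g^2$ sites divides these sites into *big* and *small* ones, and keeps a search structure on the small sites. Every client, live or not, is listed at one of its best small sites, if there is a small site. The list of a site is its *cell*. The *value* of a client $q$ in the filter is $\delta(q,S)$, where $S$ is the set of small sites.

We will ensure that a filter never has more than $5g$ big sites. The structure has three parts.

- **A tree of filters.** It has $\lceil n/g^2\rceil$ leaves, all at the same depth, and each node has at most $g$ children. Its height is $O(1)$ and it has $O(n/g^2)$ nodes. In the plane it is a single node. Each site of $P$ is placed in one leaf, with at most $g^2$ sites per leaf. The sites of an internal node are the big sites of its children, so there are at most $5g^2$ of them. Let $B$ be the set of big sites of the root.

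- **A heap for each client $q$,** holding its values in all filters. Let $D(q)$ be the minimum of this heap. Every site of $P\setminus B$ is small in exactly one filter, so
$$D(q)=\delta(q,P\setminus B),\qquad \delta(q,P)=\min\{D(q),\delta(q,B)\}.\tag{1}$$

- **A tree of testers.** We put the clients in uniformly random order and build a balanced binary tree on this order. Each node has a *tester* for the set $A$ of clients below it. Given a level $r$, the tester decides whether $A$ contains a live uncovered client. Testers are described in Section 6.

## 4 Update of a site

An update of $P$ is applied to one leaf; an insertion uses any leaf with spare room. Whenever a site enters or leaves the big set of a filter, it is inserted into or deleted from the parent filter.

Each filter works in *rounds* and keeps a queue of clients waiting to be placed. It starts by calling NewRound and then Settle.

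```
NewRound:
    make all sites small, empty all cells, put all clients in the queue

Settle:
    while the queue is not empty:
        remove a client q from the queue
        if there is no small site: set the value of q to +infinity
        else:
            p := a best small site for q; set the value of q to δ(q,p)
            append q to the cell of p; j := size of this cell
            if j > T, then with probability 1/j:
                promote p: make it big and move its cell to the queue
                if this is promotion number 4g of the round: NewRound

Update:
    insertion of p: add p as a big site
    deletion of p:  move its cell, if any, to the queue; remove p
    Settle
    if the current round has now processed g updates: NewRound; Settle
```

A round *fails* if it is ended by its $4g$-th promotion. During a round the set of small sites only shrinks. Thus a client that stays in a cell is still listed at a best small site, and Definition 2 holds whenever the queue is empty.

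A round has at most $4g$ promotions and $g$ insertions. Hence there are at most $5g$ big sites at any time, and the sets of big and small sites change $O(g)$ times per round.

## 5 When small cells become big

We call the appending of a client to the cell of $p$ an *arrival* at $p$.

**Lemma 3.** Fix the update sequence of a filter and everything that happened before some round. This round fails with probability at most $1/3$, and its expected number of arrivals is $O(n\log n)$.

*Proof.* Only the sites present at the start of the round receive arrivals. Let $Z$ consist of those that are deleted by one of the next $g$ updates, and let $Y$ consist of the others. Both sets are fixed, and $|Z|\le g$. Let $a_p$ be the number of arrivals at $p$ so far in the round, and let $\ell_p$ be the current size of its cell, which is zero after promotion. A client leaves a cell only when its site stops being small. Hence $a_p\le n$, and the round has boundedly many steps.

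Let $p\in Y$. The quantity $\ell_p-\min(a_p,T)$ is initially zero, and it changes only at a $j$-th arrival with $j>T$. It then grows by $1$ with probability $1-1/j$ and drops by $j-1$ with probability $1/j$. The expected change is zero. Cells are disjoint, so at the end of the round
$$\mathbb E\sum_{p\in Y}\min(a_p,T)=\mathbb E\sum_{p\in Y}\ell_p\le n.\tag{2}$$

A promoted site has $a_p>T$. By (2), the expected number of promotions in $Y$ is at most $n/T\le g$. Failure requires at least $3g$ of them, so it has probability at most $1/3$ by Markov's inequality.

Now let $p\in Y\cup Z$ and $i\ge T$. To receive more than $i$ arrivals, $p$ must first receive $T$ arrivals and then survive the coins for $j=T+1,\dots,i$. Therefore
$$\Pr[a_p>i]\le\Pr[a_p\ge T]\prod_{j=T+1}^{i}\Bigl(1-\frac1j\Bigr)=\frac{T\Pr[a_p\ge T]}{i}\le\frac{\mathbb E\min(a_p,T)}{i}.$$
Summing over $T\le i<n$ gives $\mathbb E\,a_p\le(2+\ln n)\,\mathbb E\min(a_p,T)$. By (2), the expected number of arrivals is at most $(2+\ln n)(n+gT)=O(n\log n)$. ∎

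**Lemma 4.** Building the filters and heaps and processing $U$ updates of $P$ takes $\tilde O(T^2+UT)$ expected time. The same bound holds for the expected number of changes to the values $D(q)$.

*Proof.* The updates received by a filter depend only on the input and on the coins of its descendants. Condition on these, and suppose that the filter receives $U'$ updates.

At most $U'/g+1$ rounds do not fail. By Lemma 3, the expected number of rounds is therefore at most $\frac32(U'/g+1)$. Every entry into the queue occurs at the start of a round or follows an arrival. So, conditioned on the past, a round costs $\tilde O(n)$ expected time for queries and heap updates, and $\tilde O(gT)=\tilde O(n)$ for updating the search structure. In expectation, the filter thus spends $\tilde O(n+U'T)$ time and sends $O(g+U')$ updates to its parent.

Let $U_h$ be the total number of updates received at height $h$, where internal nodes start empty. Then $U_0=U$ and $\mathbb E\,U_{h+1}=O(\mathbb E\,U_h+g\cdot n/g^2)$. The height is constant, so $\sum_h\mathbb E\,U_h=O(U+T)$. The total expected time, including the creation of the heaps, is
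$$\tilde O\bigl(n\cdot n/g^2+(U+T)T\bigr)=\tilde O(T^2+UT).$$
Every change of some $D(q)$ comes from a heap update. ∎

## 6 Recognizing uncovered clients

We only test levels of the form $r=\delta(q,P)$, so $sr\ge0$.

**Lemma 5.** There is a tester for $A\subseteq Q$ that answers in $\tilde O(T)$ time and handles a change of a value $D(q)$ in $\tilde O(1)$ amortized time. Its construction and all deletions of clients take $\tilde O(T|A|)$ expected time in total. In the plane, all testers share one structure on $P$, which is built in $\tilde O(n)$ time and updated in $\tilde O(1)$ amortized time.

The next two subsections prove this lemma.

### 6.1 Dimension at least three

Order $A$ by Fact C. Keep the values $D(q)$ in a range-maximum tree over this order, using $-\infty$ for deleted clients.

The region covered by a site is a closed ball or the complement of an open ball. Hence the clients covered by $B$ form $\tilde O(gn^{1-1/d})=\tilde O(T)$ intervals. We sort these intervals and compute the maximum of $D$ in the gaps between them. By (1), there is a live uncovered client exactly when this maximum exceeds $r$.

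### 6.2 The plane

Besides $x$ and $y$, we use the coordinates $u=x-y$ and $v=x+y$. The tester keeps $A$ sorted by each of the four. A *window* is a region obtained by restricting each of the four coordinates to an interval, which may be unbounded and may include or exclude its ends.

We need three kinds of queries.

**(Q1)** *Find a best site for a point $z$ among the sites of $P$ in an axis-parallel rectangle, possibly unbounded.* This takes $\tilde O(1)$ time by Fact E. It is the shared structure.

**(Q2)** *Given a window and at most one site $a$, decide whether the window contains a live client $q\in A$ that has $D(q)>r$ and is not covered by $a$.* Apply Fact E to the live clients with keys $x,y,u,v,D$. In each canonical subset, maximize $\delta(q,a)$ by Fact A. This takes $\tilde O(1)$ time.

**(Q3)** *Given a window $W$ and two distinct sites, decide whether $W$ contains a live client of $A$ covered by neither.* Build a static range tree on $A$ with keys $x,y,u,v$. Split each canonical subset into blocks of $g$ clients, the last possibly smaller. Apply Fact D to every block, and store each resulting subset in the structure of Fact A.

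A block of size $m\le g$ costs $\tilde O(m^2)=\tilde O(mg)$, so the construction takes $\tilde O(g|A|)$ time. This also pays for all deletions, since a client is deleted at most once from each subset.

The set $A\cap W$ is a union of $\tilde O(1+|A\cap W|/g)$ blocks. On each side of the bisector of the two sites, one of them, say $a$, is best. We maximize $\delta(q,a)$ over that side of each block in $\tilde O(1)$ time. The query time is $\tilde O(1+|A\cap W|/g)$.

We now reduce a test to $O(g)$ queries of types (Q2) and (Q3) in disjoint windows. The case $r=0$ is immediate. In the far problem every client is then covered. In the near problem a big site covers only itself, and we apply (Q2) to $O(g)$ windows that partition $\mathbb R^2\setminus B$. So assume $\rho=|r|>0$, and put $\sigma=\rho/3$.

**Reducing to small squares.** In the near problem, take the closed square of side $2\rho$ centered at each site of $B$, and call it the *box* of the site. Cover the $x$-projections of the boxes greedily, from left to right, by disjoint half-open intervals of length $\sigma$. Do the same for $y$. Keep the product squares $C$ that meet some box, and let $B_C$ consist of the sites whose boxes meet $C$. Each box meets $O(1)$ squares. The rest of the plane is a disjoint union of $O(g)$ rectangles. No site of $B$ covers a point there, so (Q2) handles these rectangles.

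In the far problem, all uncovered clients lie at distance less than $\rho$ from any one site. Cover this disk by 36 disjoint half-open squares $C$ of side $\sigma$, and let $B_C=B$.

In both problems, $\sum_C(1+|B_C|)=O(g)$, and every site of $B$ that covers a point of $C$ belongs to $B_C$.

Fix a square $C$ and translate coordinates so that $C=[-\sigma/2,\sigma/2)^2$. A site in $[-3\sigma/2,3\sigma/2]^2$ is within distance $2\sqrt2\,\sigma<\rho$ of all of $C$. In the near problem, if (Q1) finds such a site, we discard $C$. In the far problem, such a site covers nothing in $C$. Every other site belongs to one of the following classes:

- *upper* sites, with $y>\sigma/2$;
- *lower* sites, with $y<-\sigma/2$;
- *east* sites, with $|y|\le\sigma/2$ and $x>3\sigma/2$;
- *west* sites, with $|y|\le\sigma/2$ and $x<-3\sigma/2$.

Define *north* and *south* sites like east and west sites, with $x$ and $y$ exchanged. North sites are upper and south sites are lower.

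**Removing two directions.**

**Lemma 6.** In $\tilde O(1)$ time, $C$ can be split into at most nine windows, each known to satisfy one of the following.

1. Every client of $A$ in the window that is covered by an east or west site is covered by a north or south site.
2. Every client of $A$ in the window that is covered by a north or south site is covered by an east or west site.

*Proof.* Let $u_1<u_2<\cdots$ and $v_1<v_2<\cdots$ be the $u$- and $v$-coordinates of $A$ that lie in $[-\sigma,\sigma]$. Every client of $A\cap C$ is a point of the grid they define. North sites have $u<-\sigma$ and $v>\sigma$. East sites have $u>\sigma$ and $v>\sigma$. Recall that $2|z-p|^2=(u_z-u_p)^2+(v_z-v_p)^2$.

Along a grid column $u=u_i$, the distance to any north or east site decreases as $v$ grows. So the grid points covered by north sites and those covered by east sites form two suffixes of the column in the near problem, and two prefixes in the far problem. In particular, one of these sets contains the other. Their sizes $\alpha_i$ and $\beta_i$ can be found by binary search using (Q1).

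As $u$ grows, distances to north sites increase and distances to east sites decrease. Hence $\alpha_i-\beta_i$ is monotone in $i$. Another binary search finds a line $u=\text{const}$ with $\alpha_i\ge\beta_i$ on one side and $\alpha_i\le\beta_i$ on the other. On the first side north *dominates* east, meaning that every client covered by an east site is covered by a north site. On the second side east dominates north.

Rotating by right angles gives such a line for each of the other three pairs of adjacent directions. Two of the four lines have constant $u$ and two have constant $v$, so they split $C$ into at most nine windows. If, in a window, each of east and west is dominated by north or by south, then property 1 holds. Otherwise one of east and west dominates both north and south, and property 2 holds. ∎

The two properties are interchanged by swapping $x$ and $y$, so consider a window with property 1. A client in it is covered if and only if it is covered by an upper or a lower site.

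**Cutting into slabs.** Let $X$ be the sorted list of the $x$-coordinates of $A$ that lie in $[-\sigma/2,\sigma/2)$.

**Lemma 7.** In $\tilde O(1+|B_C|)$ time, $X$ can be split into $O(1+|B_C|)$ runs of consecutive elements, each labeled by an upper site of $B_C$ or by the symbol $*$, so that the following holds. Suppose a point of $C$ has its abscissa in a run and is covered by an upper site. If the label is a site, the point is covered by that site. If the label is $*$, it is covered by a site of $P\setminus B$.

*Proof.* For an upper site $p$, let $I_p$ be the interval of those $x\in[-\sigma/2,\sigma/2]$ for which $(x,\sigma/2)$ is within distance $\rho$ of $p$. Put
$$f_p(x)=y_p-\sqrt{\rho^2-(x-x_p)^2}\quad\text{for }x\in I_p,$$
and $f_p(x)=+\infty$ elsewhere. Then $p$ covers $(x,y)\in C$ exactly when $y\ge f_p(x)$ in the near problem, and exactly when $y\le f_p(x)$ in the far problem.

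In the near problem, say that $p$ *leads* at $x$ if $f_p(x)$ is finite and minimum among the upper sites. In the far problem, say that $p$ leads at $x$ if $f_p(x)$ is maximum among them. If some upper site covers $(x,y)\in C$, then a leading site exists at $x$, and every leading site covers this point.

Let $a\in B_C$ be an upper site. We determine where it leads. Outside $I_a$, it never leads in the near problem and always leads in the far problem. For $x\in I_a$, let $z(x)=(x,f_a(x))$. Then $a$ fails to lead at $x$ if and only if some upper site $p$ has $\delta(z(x),p)<r$. In that case we say that $p$ *beats* $a$ at $x$. One query (Q1) finds such a site if there is one.

Consider the circles of radius $\rho$ around $a$ and around another upper site $p$. Their common points are symmetric about the midpoint of $a$ and $p$, which lies above the line $y=\sigma/2$. So at most one common point has $y\le\sigma/2$, and it is not a point of tangency. It follows that $p$ beats $a$ on a prefix or a suffix of $I_a$. Testing the left end of $I_a$ tells us which.

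Consequently, $a$ leads on a subinterval of $I_a$, possibly empty, and a failed test at $x$ tells us on which side of $x$ that subinterval must lie. Two binary searches find the elements of $X$ in it. Altogether, $a$ leads on at most three runs of $X$.

Sweep over the ends of these runs for all upper sites of $B_C$. Label each resulting run by a site of $B_C$ that leads throughout it, or by $*$ if there is none. In a run labeled $*$, a point covered by an upper site is covered by a leading site outside $B_C$. Since this site covers a point of $C$, it is not in $B$. ∎

Apply Lemma 7 to the upper sites and, symmetrically, to the lower sites. Overlaying the two partitions cuts our window into $O(1+|B_C|)$ vertical slabs, each a window with two labels. By (1) and Lemma 7, a client $q\in A$ in a slab is uncovered exactly under the following condition.

| Labels | Condition | Query |
|---|---|---|
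| $*$ and $*$ | $D(q)>r$ | (Q2) |
| a site $a$ and $*$ | $D(q)>r$ and $a$ does not cover $q$ | (Q2) |
| sites $a$ and $a'$ | neither $a$ nor $a'$ covers $q$ | (Q3) |

Over all squares there are $O(g)$ slabs, and they are pairwise disjoint. The test therefore takes $\tilde O(g+|A|/g)=\tilde O(T)$ time. This completes the proof of Lemma 5. ∎

### 6.3 Finding the maximum

**Lemma 8.** Building the structure of Section 3, processing $U$ updates of sites and deleting any of the clients take $\tilde O(T(T+|Q|+U))$ expected time in total. At any moment, the maximum of $\delta(q,P)$ over the live clients, and a client attaining it, can be found in $\tilde O(T)$ expected time.

*Proof.* Each client belongs to $O(\log n)$ testers, so the first claim follows from Lemmas 4 and 5.

For the second claim, keep the live clients in a linked list in the random order. Start with $r=\delta(q,P)$ for the first of them. While the root tester reports an uncovered client, descend the tree of testers to the first such client $q$, and set $r=\delta(q,P)$. By (1), this value is computed in $O(g)$ time. When the loop stops, $r$ is the maximum.

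Each iteration makes $O(\log n)$ tests and reaches a new strict left-to-right maximum among the live clients. The set of live clients and their values $\delta(q,P)$ do not depend on the random order. Thus the $i$-th live client is such a maximum with probability at most $1/i$, and the expected number of iterations is $O(\log n)$. ∎

## 7 Correctness and time complexity

**Theorem 9.** Let $d\ge2$ be fixed. Starting from empty sets, the directed and undirected Hausdorff distances between two point sets in $\mathbb R^d$, and a discrete 1-center of a point set with its radius, can be maintained exactly under insertions and deletions. For $n$ points, the expected amortized update time is $\tilde O(\sqrt n)$ if $d=2$ and $\tilde O(n^{1-1/(2d)})$ if $d\ge3$. The space is $\tilde O(n^{2-1/d})$.

*Proof.* It suffices to maintain $H(Q,P)$ and a client attaining it. The undirected distance uses two instances of the near problem. The 1-center uses the far problem, with every update applied to both sets.

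Divide the updates into epochs. An epoch that starts with $n_0$ points lasts $\lfloor n_0/2\rfloor+1$ updates and uses the bound $n=2n_0+2$. At its start we build the structure of Lemma 8 for the current clients. This takes $\tilde O(Tn)$ expected time, or $\tilde O(T)$ per update of the epoch.

Newly inserted clients go to a waiting list. To serve them, we keep $P$ in $\lceil n/g^2\rceil$ groups of at most $g^2$ sites, each with a search structure. Every waiting client $q$ has a heap containing $\delta(q,S)$ for each group $S$. Creating this heap takes $\tilde O(n/g^2)$ time. An update of a site changes one group and requires one query per waiting client.

After $T$ insertions, the waiting clients become a batch and the list is emptied. Batches of equal size are merged as in a binary counter [4], with deleted clients still counted. For each new batch $Q'$ we build the structure of Lemma 8 on the current $P$. Since $|Q'|\ge T$, its construction and client deletions cost $\tilde O(T|Q'|)$. Each client joins $O(\log n)$ batches, so this is $\tilde O(T)$ amortized time per insertion.

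At any time there are $O(\log n)$ structures and at most $T$ waiting clients. An update of a site is passed to all of them, in $\tilde O(T)$ expected amortized time. Finally, $H(Q,P)$ is the largest of the maxima of the structures and the values $\delta(q,P)$ of the live waiting clients. By Lemma 8 it is found in $\tilde O(T)$ expected time.

The filters, heaps and search structures take $\tilde O(n^2/g^2)$ space. The testers take $\tilde O(n)$ space for $d\ge3$ and $\tilde O(n^{3/2})$ space for $d=2$. Both totals are $\tilde O(n^{2-1/d})$. ∎

## 8 A barrier to faster updates

In the $\mathrm{OuMv}_k$ problem of Jin and Xu [14], a set $M\subseteq[N]^k$ is given for preprocessing. Each online query asks whether $M$ meets a product $V_1\times\dots\times V_k$ of subsets of $[N]$. Brute force takes $O(N^k)$ time per query. The case $k=2$ is the online vector-matrix-vector problem [13].

**Theorem 10.** Let $k=\lfloor d/2\rfloor+1$. Any $L$ queries of $\mathrm{OuMv}_k$ can be answered online using $O(N^k+LN)$ updates of a dynamic Hausdorff distance structure, or of a dynamic discrete 1-center structure, on $O(N^k)$ points of $\mathbb R^d$. All coordinates are rationals of $O(\log N)$ bits. Hence amortized update time $O(n^{1-1/k-\varepsilon})$ would give amortized query time $O(N^{k-k\varepsilon})$ after polynomial preprocessing.

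*Proof.* Let $m=k-1$ and view $\mathbb R^{2m}\subseteq\mathbb R^d$ as a product of $m$ planes. For $0\le j\le N$ put $\theta_j=j/(20N^2)$ and $e_j=(1-\theta_j^2,\,2\theta_j)/(1+\theta_j^2)$. These unit vectors satisfy $|e_j-e_0|\le1/(10N)$, and $1-e_j\cdot e_{j'}\ge\eta:=1/(800N^4)$ for $j\ne j'$. Write $e_j^\ell$ for the copy of $e_j$ in the $\ell$-th plane. For $J=(j_1,\dots,j_m)$ let $w_J=(e_{j_1},\dots,e_{j_m})$, and let $w_0=(e_0,\dots,e_0)$.

Insert a client $q_{J,i}=i\,w_J$ for each $(J,i)\in M$. With $R=10mN$, insert the sites $sR\,e_j^\ell$ for all $\ell\in[m]$ and $j\in[N]$. The minimum of $s|q_{J,i}-p|^2$ over these sites is
$$F(i)=s(mi^2+R^2)-2Ri,$$
which is strictly decreasing on $[1,N]$. Write $F(i)=s\rho_i^2$ with $\rho_i>0$. Then $\rho_i\ge R-N\ge9mN$, and $s\rho_i$ is strictly decreasing.

Given a query, put $\tau=\eta/2$. For every $\ell\in[m]$ and $j\in[N]\setminus V_\ell$, insert the site $p=(sR-\tau)e_j^\ell$. With $c=e_{j_\ell}\cdot e_j$,
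$$s|q_{J,i}-p|^2-F(i)=2Ri(1-c)-\tau(2R-2sic-s\tau).$$
The last parenthesis lies in $[R,3R]$, so the right side is negative if $j_\ell=j$ and positive otherwise. Thus $\delta(q_{J,i},P)=s\rho_i$ if $J\in V_1\times\dots\times V_m$, and it is smaller otherwise.

For each $h\in V_k$ in turn, temporarily insert the site $z=-st\,w_0$. Here $t$ is a multiple of $1/10$ within $1/10$ of $\rho_h/\sqrt m-s(h-\tfrac12)$; in particular $t>N$. Since $|q_{J,i}-i\,w_0|\le\sqrt m/10$, the value $\delta(q_{J,i},z)$ is within $\sqrt m/5$ of
$$s\rho_h+\sqrt m\,(i-h+\tfrac12).$$
It is therefore greater than $s\rho_h$ for $i\ge h$ and smaller for $i<h$. Hence $H(Q,P)\le s\rho_h$, with equality exactly when $(J,h)\in M$ for some $J\in V_1\times\dots\times V_m$. At the end we delete the sites inserted for the query, having made $O(N)$ updates.

For the undirected Hausdorff distance, take $s=1$ and add every site to $Q$ as well. These extra clients have value zero, and so does the distance from $P$ to $Q$.

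For the 1-center, take $s=-1$ and use the single set $P\cup Q$. Two clients are at distance at most $2N\sqrt m<9mN$, so the farthest point from any client is a site. Also $|z|\ge\rho_h$, and $z$ has negative inner product with every other site. So every site is at distance more than $\rho_h$ from some point. The radius therefore equals $\rho_h$ exactly when $H(Q,P)=-\rho_h$. ∎

## 9 Discussion

Theorem 10 is a reduction, and we do not claim that our bounds are optimal. The recent refutation of several fine-grained conjectures, including hinted variants of online matrix-vector multiplication [2], is a reason for caution. What the theorem shows is that a polynomial improvement in the plane, or an exponent bounded away from $1$ in all dimensions, would require a polynomial improvement over brute force for $\mathrm{OuMv}_k$.

For $d\ge3$ there is a gap between our exponent $1-1/(2d)$ and the exponent $1-1/(\lfloor d/2\rfloor+1)$ of the reduction. Our tester spends a full ball query on each big site, and a higher-dimensional version of Section 6.2 might avoid this. We also do not know whether our update times can be achieved deterministically, in the worst case, or with near-linear space.
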